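\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\e{\varepsilon}
\def\w{\omega}
\def\W{\Omega}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\pd{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Continuity of Pushforwards under (FRS) Maps via Fiber Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\varphi:X\to Y$ be a flat morphism of real varieties whose fibers have rational singularities, with $X$ Gorenstein and $Y$ smooth.
Reiser proved that $\varphi$ sends compactly supported measures of continuous density to measures of the same kind.
We give a short proof of this theorem.
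The fiber powers of $\varphi$ show that a weighted fiber integral is locally in $L^k$ for every finite $k$, and Morrey's inequality turns this into continuity.
The proof needs no o-minimal geometry, no theory of singular analytic spaces, and no reduction to a curve.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{definition}
A volume form on an $\RR$-variety $Z$ is a nowhere-vanishing regular top differential form $\w$ on the smooth locus $Z^{sm}$.
It determines a Borel measure $|\w|$ on $Z(\RR)$.
This measure gives no mass to the singular locus, and it equals $|a|\,dx$ in any chart of $Z^{sm}(\RR)$ in which $\w=a\,dx_1\wedge\cdots\wedge dx_d$.
\end{definition}

On a Gorenstein variety $X$ the dualizing sheaf $\W_X$ is a line bundle, and its local generators restrict to volume forms.
They serve as the reference measures in the next definition.

\begin{definition}
Let $X$ be a Gorenstein $\RR$-variety.
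A measure $\mu$ on $X(\RR)$ is (CD) if every real point has a Zariski neighborhood $X'$ on which $\mu=f|\w|$, where $\w$ generates $\W_{X'}$ and $f$ is continuous on $X'(\RR)$.
It is (CSCD) if it also vanishes outside a compact set.
\end{definition}

\begin{definition}
A morphism $\varphi:X\to Y$ of $\RR$-varieties is (FRS) if it is flat and its fiber over each point of $Y(\CC)$ is reduced and has rational singularities.
\end{definition}

Write $\varphi_*\mu$ for the measure $A\mapsto\mu(\varphi^{-1}(A))$.
The purpose of this paper is to reprove the following result \cite[Theorem 1.12]{Reiser}.

\begin{theorem}[Reiser]
\label{Main}
Let $\varphi:X\to Y$ be an (FRS) morphism of irreducible $\RR$-varieties, with $X$ Gorenstein and $Y$ smooth.
If $\mu$ is a (CSCD) measure on $X(\RR)$, then $\varphi_*\mu$ is a (CSCD) measure on $Y(\RR)$.
\end{theorem}

The $p$-adic version is due to Aizenbud and Avni \cite{AA}.
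Reiser's argument, the only one we know of over $\RR$, adapts theirs.
It uses the Cluckers--Miller integration theorem to show that the density is log-subanalytic, and restricts the density to an analytic curve.
It then proves a complex-analytic version of Elkik's theorem, and ends by computing pushforwards under monomial maps.

We estimate the density directly.
Take a function $g$ vanishing on the critical locus of $\varphi$, and let $G$ be the fiber integral taken with the extra weight $|g|^{-\e}$.
The integral of $G^k$ is an integral over the $k$-th fiber power of $X$.
Inversion of adjunction shows that it is locally finite for every $k$, with one $\e>0$ that serves for all $k$.
Now cut $X(\RR)$ into the shells $|g|\approx2^{-j}$.
For a smooth measure, the $j$-th shell contributes a function of size $O(2^{-j\e}G)$ whose gradient is larger by at most a factor $2^{jN}$, for some fixed $N$.
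When $k$ is large, Morrey's inequality makes this contribution uniformly $O(2^{-j\e/2})$.
The density is therefore a uniformly convergent sum of continuous functions.

Several of the ingredients have been used before.
Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS} bound $L^k$ norms of pushforwards by volumes of fiber powers, for the Chevalley map in positive characteristic.
Glazer, Hendel and Sodin \cite{GHS} obtain $L^k$ densities, for all finite $k$, for flat maps of smooth varieties with semi-log-canonical fibers.
Their example $(x_1,x_2)\mapsto x_1x_2$ shows that such unweighted bounds do not imply boundedness.
Uniform integrability on the fibers of a complex family over a disc is obtained by Di Nezza, Guedj and Guenancia \cite[Lemma 4.4]{DGG}.
Inversion of adjunction is due to Shokurov and Koll\'ar \cite[Theorem 5.50]{KM}.
We include a proof of the case we need, by the argument used for the Esnault--Viehweg restriction theorem \cite[Theorem 9.5.1]{Laz}.
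What we add is the weight whose exponent is independent of $k$, and its use on the shells to pass from $L^k$ bounds to continuity.

Beyond standard commutative algebra and calculus, we quote only three classical theorems, which are stated in Appendix \ref{Background}.
No result of \cite{Reiser} or \cite{AA} is used.

\subsection{Conventions}

\begin{itemize}
\item Schemes are separated and of finite type over $\RR$, and varieties are reduced schemes. The sets $Z(\RR)$ and $Z(\CC)$ carry the Euclidean topology.
\item For a morphism $\psi:Z\to\AA^m$, we write $Z_y$ for the fiber over $y$ and $Z^S$ for the smooth locus of $\psi$. If $\psi$ is flat, then $Z^S\cap Z_y=Z_y^{sm}$.
\item We write $dy$ both for $dy_1\wedge\cdots\wedge dy_m$ and for Lebesgue measure on $\RR^m$.
\item We abbreviate strict normal crossings to snc. The round-up of a $\QQ$-divisor $D$ is $\lceil D\rceil$.
\item We use without comment that a nowhere dense Zariski-closed subset has measure zero for the measures defined by volume forms.
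\end{itemize}

\section{Two Lemmas from Calculus}

Let $\psi:U\to\AA^m$ be a smooth morphism and $\w$ a volume form on $U$.
There is a unique relative top form $\eta$ with $\w=\eta\wedge\psi^*dy$.
For a function $u$ on $U(\RR)$ which is either Borel and nonnegative, or continuous and compactly supported, put
$$(\psi_*u)(y)=\int_{U_y(\RR)}u\,|\eta|.$$

\begin{lemma}
\label{Smooth}
With this notation:
\begin{enumerate}
\item $\psi_*(u|\w|)=(\psi_*u)\,dy$.
\item If $u$ has compact support and is continuous (respectively $C^\infty$), then $\psi_*u$ is continuous (respectively $C^\infty$).
\item Let $v$ be a regular vector field on $U$ with $d\psi(v)=\pd/\pd y_i$, and define the regular function $c$ by the Lie derivative $\mathcal{L}_v\w=c\,\w$. Then $\pd_i(\psi_*u)=\psi_*(vu+cu)$ for all $u\in C_c^\infty(U(\RR))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition of unity reduces (1) and (2) to a chart in which $\psi$ is a linear projection.
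There they are Fubini's theorem and the usual facts on integrals with a parameter.
For (3), let $\theta\in C_c^\infty(\RR^m)$.
The divergence theorem gives $\int(vw+cw)|\w|=0$ for $w=u\cdot(\theta\circ\psi)$.
By (1), this reads
$$\int\psi_*(vu+cu)\,\theta\,dy+\int(\psi_*u)\,\pd_i\theta\,dy=0,$$
and an integration by parts finishes the proof.
\end{proof}

The second lemma is a form of Morrey's inequality.

\begin{lemma}
\label{Morrey}
Let $k>m$ be an integer, and let $F$ be a $C^1$ function on $\RR^m$.
For every ball $B=B(y,r)$,
$$|F(y)|\leq C\,r^{-m/k}\left(\|F\|_{L^k(B)}+r\,\|\nabla F\|_{L^k(B)}\right),$$
where $C$ depends only on $m$ and $k$.
\end{lemma}

\begin{proof}
By translating and scaling, take $y=0$ and $r=1$.
For $z\in B$ we have $|F(0)|\leq|F(z)|+\int_0^1|\nabla F(sz)|\,ds$.
Taking $L^k(B)$ norms in $z$ gives
$$\mathrm{vol}(B)^{1/k}|F(0)|\leq\|F\|_{L^k(B)}+\|\nabla F\|_{L^k(B)}\int_0^1s^{-m/k}\,ds.$$
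The last integral is finite since $k>m$.
\end{proof}

\section{Integrability in Flat Families}

This section shows that an integrability condition on one fiber of a flat family spreads to the total space.
The first subsection reads the condition off a resolution, and the second does the spreading.
Throughout, $\e$ is a positive rational number.

\subsection{A Criterion for Integrability}

\begin{definition}
Let $Z$ be a normal variety with a volume form $\w$, and let $h$ be a regular function on $Z$.
The pair $(Z,h^\e)$ is klt if $h$ vanishes identically on no component of $Z$, and the measure $|h|^{-2\e}|\w\wedge\overline{\w}|$ is finite on compact subsets of $Z(\CC)$.
\end{definition}

This condition is local on $Z$.
It does not depend on $\w$, because two volume forms on a normal variety differ by a unit.

By a log resolution for $(\w,h)$ we mean a proper birational map $\pi:W\to Z$, with $W$ smooth, such that $\dv(\pi^*\w)$ and $\dv(\pi^*h)$ are supported on one snc divisor.
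One exists by Theorem \ref{Hironaka}, since $\dv(\pi^*\w)$ is supported on the exceptional locus.

\begin{lemma}
\label{Criterion}
Let $\pi:W\to Z$ be a log resolution for $(\w,h)$.
The pair $(Z,h^\e)$ is klt if and only if all coefficients of
$$D=\dv(\pi^*\w)-\e\dv(\pi^*h)$$
are greater than $-1$.
In that case $|h|^{-\e}|\w|$ is finite on compact subsets of $Z(\RR)$.
\end{lemma}

\begin{proof}
As $\pi$ is proper and birational, finiteness on compact sets can be tested on $W$.
Near a point of $W(\CC)$, take coordinates $w_i$ in which $D=\sum d_i\{w_i=0\}$.
At a real point these coordinates may be taken real.
Up to positive continuous factors, the complex measure has density $\prod|w_i|^{2d_i}$ and the real measure has density $\prod|w_i|^{d_i}$.
Each is locally integrable exactly when all $d_i>-1$.
\end{proof}

\subsection{From a Fiber to the Total Space}

\begin{lemma}[Inversion of adjunction]
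\label{Inversion}
Let $Z$ be a normal variety with a volume form $\w$.
Let $t,h$ be regular functions such that $t$ is a nonzerodivisor and the scheme $H=\{t=0\}$ is normal.
If $(H,h^\e)$ is klt, then $(V,h^\e)$ is klt for some Zariski neighborhood $V$ of $H$ in $Z$.
\end{lemma}

\begin{proof}
Since $H$ is a Cartier divisor, $Z$ is smooth along $H^{sm}$, and the residue $\w_H$ of $\w/t$ is a volume form on $H$.
The claim is local, so we may assume that $Z$ is affine and that $Z$ and $H$ are irreducible.
Take a log resolution $\pi:W\to Z$ for $(\w,th)$, and let $H'$ be the strict transform of $H$.
Define $D$ as in Lemma \ref{Criterion}, and put
$$D'=D-\dv(\pi^*t)+H',\qquad A=\lceil D'\rceil.$$
Then $D'\leq D$, and $H'$ is not a component of $D'$.

The residue of $\pi^*(\w/t)$ along $H'$ is the pullback of $\w_H$.
Hence $H'\to H$ is a log resolution for $(\w_H,h)$, and
$$D'|_{H'}=\dv(\pi^*\w_H)-\e\dv(\pi^*h|_{H'}).$$
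By Lemma \ref{Criterion}, the coefficients of this divisor exceed $-1$.
As $D'+H'$ has snc support, it follows that $A|_{H'}=\lceil D'|_{H'}\rceil\geq0$.
So the constant $1$ is a section of $\cO_{H'}(A|_{H'})$.

With $K_W=\dv(\pi^*\w)$, we have
$$A-H'=K_W+\lceil-\dv(\pi^*t)-\e\dv(\pi^*h)\rceil.$$
Since $Z$ is affine, Theorem \ref{KV} gives $H^1(W,\cO_W(A-H'))=0$.
Thus $1$ lifts to a section of $\cO_W(A)$, that is, to a rational function $s$ with $\dv(s)+A\geq0$ on $W$ and $s|_{H'}=1$.

Every component of $A$ with a positive coefficient is exceptional.
So $s$ has no polar divisor on the normal variety $Z$, and it is regular there, with $s|_H=1$.
Let $V=\{s\neq0\}\subset Z$.
Over $V$ we have $A\geq0$, so the coefficients of $D'$, and hence those of $D$, exceed $-1$.
Now apply Lemma \ref{Criterion}.
\end{proof}

\begin{lemma}
\label{Family}
Let $\psi:Z\to\AA^m$ be a flat morphism of schemes whose fibers over complex points are normal and Cohen--Macaulay.
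Let $\eta$ be a nowhere-vanishing relative top form on $Z^S$.
\begin{enumerate}
\item $Z$ is normal, and $\eta\wedge\psi^*dy$ extends to a volume form on $Z$.
\item If $h$ is regular on $Z$ and $(Z_0,h^\e)$ is klt, then $(V,h^\e)$ is klt for some Zariski neighborhood $V$ of $Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By flatness $Z$ is Cohen--Macaulay \cite[Corollary to Theorem 23.3]{Mat}.
The complement of $Z^S$ has codimension at least two in each fiber, and hence in $Z$.
So $Z$ is normal by Serre's criterion, and $\eta\wedge\psi^*dy$ has neither zeros nor poles on $Z^{sm}$.
This proves (1).

We prove (2) by induction on $m$, the case $m=0$ being trivial.
The function $t=y_m\circ\psi$ is a nonzerodivisor by flatness, and $H=\{t=0\}\to\AA^{m-1}$ satisfies the hypotheses of the lemma.
So $H$ is normal, and $(H,h^\e)$ is klt outside a closed subset disjoint from $Z_0$.
Remove this subset from $Z$ and apply Lemma \ref{Inversion}.
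\end{proof}

\section{Reduction to an Affine Model}

In this section we deduce the main theorem from the following statement.

\begin{theorem}
\label{Affine}
Let $X\subset\AA^n$ be a closed irreducible subvariety with a volume form $\w$, and let $\varphi:X\to\AA^m$ be (FRS).
Let $f\geq0$ be a continuous, compactly supported function on $X(\RR)$.
Then $\varphi_*(f|\w|)$ has a continuous density with respect to $dy$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main} from Theorem \ref{Affine}]
Let $\mu$ vanish outside the compact set $K$.
Then $\varphi_*\mu$ vanishes outside the compact set $\varphi(K)$.

For $x\in K$, choose an \'etale map $\tau:Y'\to\AA^m$ on a Zariski neighborhood $Y'$ of $\varphi(x)$.
Choose an open neighborhood $O\subset Y'(\RR)$ of $\varphi(x)$ which $\tau$ maps diffeomorphically onto its image.
Finally, choose an affine Zariski neighborhood $X'\subset\varphi^{-1}(Y')$ of $x$ on which $\mu=f|\w|$ with $f$ continuous.
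The open sets $X'(\RR)\cap\varphi^{-1}(O)$ cover $K$.
By a finite partition of unity, we may assume that $\mu=f|\w|$ with $f$ compactly supported in one of them.
Splitting $f$ into its positive and negative parts, we may also assume $f\geq0$.

The map $\tau\circ\varphi:X'\to\AA^m$ is flat, and its fibers are finite disjoint unions of open subsets of fibers of $\varphi$.
It is therefore (FRS), and Theorem \ref{Affine} gives $(\tau\circ\varphi)_*\mu=F\,dy$ with $F$ continuous.
The measure $\varphi_*\mu$ vanishes outside a compact subset of $O$, and on $O$ it equals $(F\circ\tau)|\tau^*dy|$.
Hence it has a continuous density with respect to every local volume form on $Y$.
\end{proof}

\section{Proof for the Affine Model}

We now prove Theorem \ref{Affine}.
The first subsection bounds the moments of a weighted fiber integral, and the second derives continuity from these bounds.

A continuous density is unique where it exists, so it is enough to find one near each point of $\RR^m$.
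We take this point to be $0$.
We may assume that $X_0$ is nonempty, since otherwise the pushforward vanishes near $0$.

Fix a nonnegative $b\in C_c^\infty(\RR^n)$ with $b\geq f$ on $X(\RR)$, and let $K=X(\RR)\cap\Supp b$.
Since $X_0$ is reduced, $X^S$ meets each of its components.
By prime avoidance, there is $g\in\RR[X]$ which vanishes on $X\setminus X^S$ but does not vanish identically on any component of $X_0$.
Scale $g$ so that $|g|\leq1$ on $K$, and put
$$U=\{g\neq0\}\subset X^S.$$
Write $\w=\eta\wedge\varphi^*dy$ on $X^S$.
For a function $u$ on $U(\RR)$, the symbol $\varphi_*u$ denotes the fiber integral of Lemma \ref{Smooth} for the smooth map $\varphi|_U$.

\subsection{Moments of a Weighted Fiber Integral}

\begin{lemma}
\label{Moments}
There is an $\e>0$ such that the function
$$G=\varphi_*\left(1_K|g|^{-\e}\right):\RR^m\to[0,\infty]$$
has the following property.
For every integer $k\geq1$, there is a ball around $0$ on which $G^k$ is integrable.
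\end{lemma}

\begin{proof}
By Theorem \ref{Kempf}, the fibers of $\varphi$ are normal and Cohen--Macaulay.
The restriction $\eta_0$ of $\eta$ to $X_0^{sm}$ is a volume form on $X_0$.
Take a log resolution $\pi$ for $(\eta_0,g|_{X_0})$.
Theorem \ref{Kempf} also gives $\dv(\pi^*\eta_0)\geq0$.
Choose a rational $\e>0$ so small that all coefficients of $\e\dv(\pi^*g)$ are less than $1$.
Then $(X_0,g^\e)$ is klt by Lemma \ref{Criterion}.
This fixes $\e$ once and for all.

Given $k$, form the $k$-fold fiber power
$$\psi:Z=X\times_{\AA^m}\cdots\times_{\AA^m}X\longrightarrow\AA^m,$$
with projections $p_1,\dots,p_k$ to $X$.
The map $\psi$ is flat, and its fibers $(X_y)^k$ are normal and Cohen--Macaulay.
Its smooth locus $Z^S$ is the fiber power of $X^S$.
Put
$$\eta_Z=p_1^*\eta\wedge\cdots\wedge p_k^*\eta,\qquad\w_Z=\eta_Z\wedge\psi^*dy,\qquad h=(p_1^*g)\cdots(p_k^*g).$$
On $Z_0(\CC)=X_0(\CC)^k$, the measure $|h|^{-2\e}|\eta_Z\wedge\overline{\eta_Z}|$ is the $k$-fold product of $|g|^{-2\e}|\eta_0\wedge\overline{\eta_0}|$.
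So $(Z_0,h^\e)$ is klt.
By Lemma \ref{Family}, $\w_Z$ is a volume form on $Z$, and $(V,h^\e)$ is klt for a Zariski neighborhood $V$ of $Z_0$.

The set $L=Z(\RR)\cap K^k$ is compact, and so $\psi(L\setminus V(\RR))$ is a compact set which does not contain $0$.
Let $B$ be a closed ball around $0$ which misses it.
Then $L\cap\psi^{-1}(B)$ is a compact subset of $V(\RR)$.
Apply Tonelli's theorem on each fiber, and then Lemma \ref{Smooth}(1) to the smooth map $\psi|_{\{h\neq0\}}$.
This gives
$$\int_BG^k\,dy=\int_{L\cap\psi^{-1}(B)}|h|^{-\e}|\w_Z|,$$
and the right side is finite by Lemma \ref{Criterion}.
\end{proof}

\subsection{Summing over Shells}

Choose an even $\rho\in C^\infty(\RR)$ which is nonincreasing on $[0,\infty)$, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$.
The function $\chi(s)=\rho(s)-\rho(2s)$ is nonnegative and supported in $\{1/2\leq|s|\leq2\}$.
Moreover $\sum_{j\geq0}\chi(2^js)=1$ for $0<|s|\leq1$.
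For $j\geq0$, define functions on $U(\RR)$ by
$$f_j=f\,\chi(2^jg),\qquad b_j=b\,\chi(2^jg).$$
Both are supported in the compact set
$$K_j=K\cap\{2^{-j-1}\leq|g|\leq2^{1-j}\}\subset U(\RR).$$
By Lemma \ref{Smooth}(2), $\varphi_*f_j$ is continuous and $F_j=\varphi_*b_j$ is $C^\infty$.
Also $0\leq\varphi_*f_j\leq F_j$.

\begin{lemma}
\label{Shells}
Let $\e$ and $G$ be as in Lemma \ref{Moments}.
There are constants $C$ and $N\geq1$ such that, for all $j\geq0$ and at every point of $\RR^m$,
$$F_j\leq C\,2^{-j\e}G,\qquad|\nabla F_j|\leq C\,2^{j(N-\e)}G.$$
\end{lemma}

\begin{proof}
Since $|g|\leq2^{1-j}$ on $K_j$, we have
\begin{equation}
\label{ShellMass}
\varphi_*1_{K_j}\leq2^{(1-j)\e}G.
\end{equation}
This gives the first bound.

The variety $U$ is affine and $\varphi|_U$ is smooth, so there are regular vector fields $v_1,\dots,v_m$ on $U$ with $d\varphi(v_i)=\pd/\pd y_i$.
Write $\mathcal{L}_{v_i}\w=c_i\w$, and let $x_1,\dots,x_n$ be the coordinates of $\AA^n$.
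The chain rule gives
$$v_ib_j+c_ib_j=\Big(\sum_l\frac{\pd b}{\pd x_l}\,v_ix_l+c_ib\Big)\chi(2^jg)+b\,\frac{v_ig}{g}\,(2^jg)\,\chi'(2^jg).$$
The finitely many functions $v_ix_l$, $c_i$ and $v_ig/g$ belong to $\RR[U]=\RR[X][1/g]$.
So for some $N\geq1$ they are all $O(|g|^{-N})$ on $K\cap U(\RR)$.
The functions $\chi(s)$ and $s\chi'(s)$ are bounded, and $|g|\geq2^{-j-1}$ on $K_j$.
Hence $|v_ib_j+c_ib_j|\leq C'2^{jN}1_{K_j}$, with $C'$ independent of $j$.
The second bound now follows from Lemma \ref{Smooth}(3) and \eqref{ShellMass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Affine}]
The numbers $\e$ and $N$ are now fixed, so we can choose an integer $k>m$ with $Nm/k\leq\e/2$.
By Lemma \ref{Moments}, there is a $\delta>0$ with $G\in L^k(B(0,2\delta))$.
Let $|y|<\delta$.
Apply Lemma \ref{Morrey} to $F_j$ on the ball $B(y,\delta2^{-jN})\subset B(0,2\delta)$, and insert the bounds of Lemma \ref{Shells}.
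We obtain
$$0\leq(\varphi_*f_j)(y)\leq F_j(y)\leq C_1\,2^{jNm/k}\left(2^{-j\e}+2^{-jN}2^{j(N-\e)}\right)\leq2C_1\,2^{-j\e/2},$$
with $C_1$ independent of $j$ and $y$.
So the series $\sum_j\varphi_*f_j$ converges uniformly on $B(0,\delta)$, and its sum is continuous there.

Since $\sum_jf_j=f$ on $U(\RR)$, this sum equals $\varphi_*f$ by monotone convergence.
The complement of $U(\RR)$ has $|\w|$-measure zero, so $\varphi_*f$ is a density of $\varphi_*(f|\w|)$ by Lemma \ref{Smooth}(1).
This proves Theorem \ref{Affine}, and with it Theorem \ref{Main}.
\end{proof}

The proof also identifies the continuous density at every point.
Since $U$ is dense in $X_0$, the value at $0$ is $\int_{X_0^{sm}(\RR)}f|\eta|$, and $0$ was an arbitrary point of $\RR^m$.

\appendix

\section{Recollections in Birational Geometry}
\label{Background}

We state here the three theorems quoted in the text.
The first holds over any field of characteristic zero.
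The other two are usually stated over $\CC$, and they follow over $\RR$ by extension of scalars.

\begin{theorem}[Hironaka \cite{Hironaka}]
\label{Hironaka}
Let $Z$ be a variety and $T\subset Z$ a nowhere dense closed subset.
There is a proper birational morphism $\pi:W\to Z$, with $W$ smooth, such that the union of $\pi^{-1}(T)$ and the exceptional locus is an snc divisor.
\end{theorem}

Recall that a variety $Z$ has rational singularities if $\cO_Z\to R\pi_*\cO_W$ is an isomorphism for a resolution $\pi:W\to Z$.

\begin{theorem}[Kempf; see {\cite[Theorem 5.10 and Proposition 5.75]{KM}}]
\label{Kempf}
A variety $Z$ with rational singularities is normal and Cohen--Macaulay.
If $\pi:W\to Z$ is any resolution, then every regular top form on $Z^{sm}$ pulls back to a regular top form on $W$.
\end{theorem}

\begin{theorem}[Kawamata--Viehweg; see {\cite[Theorem 1-2-3]{KMM}}]
\label{KV}
Let $\pi:W\to Z$ be a proper birational morphism of varieties, with $W$ smooth.
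Let $M$ be a $\QQ$-linear combination of principal divisors on $W$, and assume that $M$ has snc support.
Then $R^i\pi_*\cO_W(K_W+\lceil M\rceil)=0$ for all $i>0$.
\end{theorem}

The cited theorem allows any $\QQ$-divisor $M$ with snc support which is $\pi$-nef and $\pi$-big.
Our $M$ is $\pi$-nef because it is numerically trivial, and $\pi$-big because $\pi$ is birational.

\end{document}
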